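\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Pow}{\mathcal P}
\newcommand{\x}{\mathbf x}
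\title{\bfseries Every finite lattice embeds in the lattice\\ of clones on three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The clones on a set form a lattice, whose complexity can be measured by the lattices it contains. Bulatov proved in 1994 that every countable product of finite lattices embeds in the clone lattice on four elements. In this paper we show that three elements suffice, which is best possible. In particular, the clone lattice on three elements satisfies no nontrivial quasi-identity. The result follows from a theorem about full intervals: every finite partition lattice, every interval in the subgroup lattice of a finite group, the lattice of topologies on every finite set, and every countable product of such lattices is isomorphic to an interval of clones on a three-element set.
\end{abstract}

\section{Introduction}\label{sec:intro}

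A clone on a set $A$ is a collection of finitary operations on $A$ that contains the projections and is closed under composition. Clones record what can be expressed by the terms of an algebra, or by the connectives of a many-valued logic, and their lattice $\Cl(A)$ compares all such systems by expressive power. The study of this lattice goes back to Post \cite{Post}, who described it completely for $|A|=2$, where it is countable. Janov and Mu\v cnik \cite{JM} showed that a third element already produces continuum many clones. Cardinality alone does not rule out a transparent structure, as Zhuk's description of the uncountable lattice of self-dual clones on three elements illustrates \cite{Zhuk}. One therefore asks which lattices occur inside $\Cl(A)$, and which laws $\Cl(A)$ obeys.

For finite sets, the principal results on this question are due to Bulatov. The lattice $\Cl(A)$ satisfies no nontrivial lattice identity when $|A|\ge3$ \cite{Bul93}. When $|A|\ge4$, it contains every countable product of finite lattices as a sublattice, and satisfies no nontrivial quasi-identity \cite{Bul94}. On the other hand, the countably infinite lattice of height two embeds in no clone lattice over a finite set \cite{Bul01}. For infinite sets, Pinsker \cite{Pinsker} embedded every algebraic lattice with at most $2^{|A|}$ compact elements; for a finite lattice $L$, his argument uses $|L|+4$ points. The different thresholds for identities and quasi-identities are recorded in \cite[Sections~1--2]{GP}. They leave one case undecided, which to our knowledge has remained open since \cite{Bul94}: does every finite lattice embed in the clone lattice on \emph{three} elements?

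We answer this question affirmatively. Every countable product of finite lattices embeds in $\Cl(\{0,1,2\})$, with all nonempty joins and meets preserved (Theorem~\ref{thm:embedding}). Consequently, the universal sentences true in this lattice are exactly those true in all lattices. We obtain these statements by determining certain \emph{full intervals} of the clone lattice. Among the intervals are all finite partition lattices and their duals, all lattices of topologies on finite sets, all intervals in subgroup lattices of finite groups, and all countable products of these (Corollary~\ref{cor:intervals}). A subgroup interval of a group $G$ is trivially an interval of essentially unary clones on $|G|$ points. Here the same three points serve for all groups at once.

The proof uses a class of operations that we call \emph{gates}. Given a finite set $V$ with a permutation group $\Gamma$, we enlarge $V$ to a finite set $T$ and single out a family of subsets of $T$, the \emph{keys}, whose only symmetries come from $\Gamma$. Subsets of $V$ are encoded by other subsets of $T$, the \emph{states}. A gate, applied coordinatewise to keys and states, checks that they arrive in a prescribed arrangement. If they do, it returns a state, and otherwise it takes a non-Boolean value somewhere. The check never depends on which subsets of $V$ the states encode. For this reason a gate is interchangeable, over a fixed bottom clone, with finitely many subsets of $V$ (Proposition~\ref{prop:membership}). The clones in our interval then correspond exactly to invariant algebras of subsets of $V$ (Theorem~\ref{thm:interval}).

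Several ingredients have a history. Using an extra value to simulate partial functions is classical; see \cite{Lau}. Families of operations of growing arity that cannot be obtained from one another go back to \cite{JM}. Placing all operations that fail a test in the bottom clone follows the treatment of ``spoilt'' operations in \cite{Pinsker}. The passage from partition lattices to arbitrary finite lattices is the standard application of the theorem of Pudl\'ak and T\r{u}ma \cite{PT}. The proof of the interval theorem itself depends on none of the cited results.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
Throughout, $A$ is a set containing three distinct elements $0,1,2$; the main case is $A=\{0,1,2\}$. Operations on $A$ have positive finite arity, whereas Boolean functions may be nullary. ``Countable'' includes ``finite''. We write $L^{\op}$ for the dual of a lattice $L$.

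For a finite set $T$, the elements of $A^T$ are called \emph{vectors}, and subsets of $T$ are identified with their characteristic vectors. A vector is \emph{dead} if it takes a value outside $\{0,1\}$. The \emph{row} at $t\in T$ of a tuple $a=(a_1,\dots,a_m)$ of vectors is $a(t)=(a_1(t),\dots,a_m(t))$. Operations act coordinatewise: $g(a)(t)=g(a(t))$. For $Y\subseteq\{1,\dots,m\}$, a subscript $Y$ denotes restriction of a tuple to the indices in $Y$.

A permutation $\gamma$ of $T$ acts on vectors by $(\gamma a)(t)=a(\gamma^{-1}t)$, which extends its usual action on subsets. For every operation $g$ and every tuple $a$ of vectors,
\begin{equation}\label{eq:equivariance}
 g(\gamma a)=\gamma\,g(a).
\end{equation}

\subsection{Invariant families of subsets}

\begin{definition}\label{def:datum}
A \emph{datum} is a triple $(V,\Gamma,K)$, where $V$ is a nonempty finite set, $\Gamma$ is a group of permutations of $V$, and $K$ is either the set $K_{\mathrm{all}}$ of all Boolean functions or the set $K_{\mathrm{mon}}$ of all monotone Boolean functions. We write $\Sub(V,\Gamma,K)$ for the lattice, under inclusion, of the $\Gamma$-invariant families $\B\subseteq\Pow(V)$ that are closed under coordinatewise application of the functions in $K$.
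\end{definition}

Both choices of $K$ contain the constants and are closed under composition. The least member of $\Sub(V,\Gamma,K)$ is $\{\varnothing,V\}$ and the greatest is $\Pow(V)$.

For $K=K_{\mathrm{mon}}$, the members are the $\Gamma$-invariant topologies on $V$. For $K=K_{\mathrm{all}}$, they are the $\Gamma$-invariant Boolean subalgebras of $\Pow(V)$. Passing to the partition into atoms gives
\begin{equation}\label{eq:con}
 \Sub(V,\Gamma,K_{\mathrm{all}})\cong\Con(V,\Gamma)^{\op},
\end{equation}
where $\Con(V,\Gamma)$ is the lattice of $\Gamma$-invariant equivalence relations. For trivial $\Gamma$, this is the partition lattice $\Eq(V)$.

\subsection{Tables and selectors}

Let $(V,\Gamma,K)$ be a datum and let $Y$ be a finite set, possibly empty. A \emph{table} on $Y$ is a family $\varphi=(\varphi_v)_{v\in V}$ of functions $\varphi_v:\{0,1\}^Y\to\{0,1\}$ belonging to $K$. Its \emph{level sets} are
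\[
 \varphi[e]=\{v\in V:\varphi_v(e)=1\}\qquad(e\in\{0,1\}^Y).
\]
The table is \emph{constant} if $\varphi_v$ does not depend on $v$, that is, if every level set is $\varnothing$ or $V$.

The following is the usual disjunctive normal form, with the coefficients treated as variables.

\begin{lemma}[Selectors]\label{lem:selector}
Let $(V,\Gamma,K)$ be a datum and $Y$ a finite set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a function $\mu\in K$, in variables $u=(u_i)_{i\in Y}$ and $y=(y_e)_{e\in\{0,1\}^Y}$, such that $\mu\bigl(u,(\beta(e))_e\bigr)=\beta(u)$ for every $u$ and every $\beta:\{0,1\}^Y\to\{0,1\}$ in $K$.
\item If $\B\in\Sub(V,\Gamma,K)$ contains the level sets of a table $\varphi$ on $Y$ and the sets $S_i$ for $i\in Y$, then it contains $\{v:\varphi_v((S_i(v))_{i\in Y})=1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $K_{\mathrm{all}}$ take $\mu(u,y)=y_u$, and for $K_{\mathrm{mon}}$ take $\mu(u,y)=\bigvee_{e\le u}y_e$. The set in (ii) is the result of applying $\mu$ coordinatewise to the sets $S_i$ and $\varphi[e]$.
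\end{proof}

\section{The gates}\label{sec:gates}

\subsection{Sites and their rigidity}

\begin{definition}\label{def:site}
Let $(V,\Gamma,K)$ be a datum, write $V=\{v_1,\dots,v_n\}$, and let $r\ge\max(n,5)$ be an integer. The corresponding \emph{site} is the disjoint union
\[
 T=V\sqcup W\sqcup F,\qquad W=\{w_\gamma:\gamma\in\Gamma\},\qquad F=\{o,c_1,\dots,c_r\}.
\]
The group $\Gamma$ acts on $V$ as given, on $W$ by $\gamma w_\delta=w_{\gamma\delta}$, and trivially on $F$. The \emph{keys} are the following subsets of $T$:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item the singletons and their complements;
\item $\{o,c_1\}$, and $\{o,w_\gamma\}$ for $\gamma\in\Gamma$;
\item $\{o,c_i,c_{i+1}\}$ for $1\le i<r$;
\item $\{o,c_i,w_\gamma,\gamma v_i\}$ for $1\le i\le n$ and $\gamma\in\Gamma$.
\end{enumerate}
Put $P_\gamma=\{o,c_1,c_2,c_3,w_\gamma\}$. The \emph{states} are the sets $P_\gamma\cup S$ with $\gamma\in\Gamma$ and $S\subseteq V$. A vector in $A^T$ is \emph{admissible} if it is a key, a state, or dead. A tuple of vectors is admissible if all its entries are.
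\end{definition}

We have $|T|\ge8$. A state has at least five elements and omits $c_4$ and $c_5$, so no state is a key. The group $\Gamma$ permutes the keys, and $\gamma(P_\delta\cup S)=P_{\gamma\delta}\cup\gamma S$. In particular, $\Gamma$ preserves admissibility.

The keys (K2)--(K4) realize $\Gamma$ as an automorphism group by the familiar device of colouring a regular orbit, as in Frucht's theorem \cite{Frucht}. The keys (K1) exclude all maps that are not bijective.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $T$ and $T'$ be sites, and let $p:T'\to T$ be a map such that $p^{-1}(x)$ is a key or a state of $T'$ for every key $x$ of $T$. Then $p$ is bijective. If $T'$ and $T$ are the same site, with group $\Gamma$, then $p$ is the action of an element of $\Gamma$.
\end{lemma}
\begin{proof}
A key or state of $T'$ that is not of kind (K1) contains the point $o$ of $T'$. Its complement omits $o$ and is not of kind (K1), and so is neither a key nor a state. For $t\in T$, both $p^{-1}(\{t\})$ and its complement are keys or states. Hence every fibre of $p$ is a singleton or the complement of a singleton. Since there are at least three fibres, all nonempty, every fibre is a singleton.

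Now let $T'=T$ and put $q=p^{-1}$. The keys and states with two, three and four elements are exactly the keys of kinds (K2), (K3) and (K4), respectively. Thus $q$ permutes each of these three families. The keys (K3) have intersection $\{o\}$ and union $F$, so $q$ fixes $o$ and preserves $F$. The only key (K2) contained in $F$ is $\{o,c_1\}$, so $q$ fixes $c_1$ and preserves $W$. By (K3), $q$ induces an automorphism of the path $c_1,\dots,c_r$, and therefore fixes $F$ pointwise.

Write $q(w_\delta)=w_{\delta'}$. For $i\le n$, exactly one key (K4) contains $c_i$ and a given point of $W$. Hence
\[
 q(\delta v_i)=\delta'v_i\qquad(\delta\in\Gamma,\ 1\le i\le n).
\]
Taking $\delta=1$ shows that $q$ agrees on $V$ with some $\gamma\in\Gamma$. The same equation then gives $\delta'=\gamma\delta$, because elements of $\Gamma$ are determined by their action on $V$. Thus $q$ acts as $\gamma$ on all of $T$.
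\end{proof}

\subsection{Shapes, rows, and the definition of a gate}

For the rest of Section~\ref{sec:gates}, fix a nonempty countable family of data $(V_s,\Gamma_s,K_s)_{s\in I}$. Choose corresponding sites $T_s$ of \emph{pairwise different cardinalities}. This is possible because the integer $r$ in Definition~\ref{def:site} may be arbitrarily large. Let $X_s$ be the set of keys of $T_s$. We omit the subscript $s$ when only one site is involved.

The set of \emph{types} of a site is $X\sqcup\Gamma$. A key $x$ has type $x$, a state $P_\gamma\cup S$ has type $\gamma$, and a dead vector has no type. The group $\Gamma$ acts on types, by left multiplication on the second summand. If a vector $a$ has type $\theta$, then $\gamma a$ has type $\gamma\theta$.

Let $\sigma$ be a partial map from $\{1,\dots,m\}$ to the types of $T$. An admissible $m$-tuple $a$ over $T$ \emph{fits} $\sigma$ if $a_i$ has type $\sigma(i)$ for every $i\in\dom\sigma$. The \emph{translates} of $\sigma$ are the partial maps $\gamma\sigma:i\mapsto\gamma\sigma(i)$ with $\gamma\in\Gamma$. We call $\sigma$ a \emph{shape} if its image contains every key. We write $Y(\sigma)=\sigma^{-1}(\Gamma)$ for the set of positions at which $\sigma$ requires a state.

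\begin{definition}\label{def:gate}
An operation $g$ on $A$ is \emph{null on $T_s$} if $g(a)$ is dead for every admissible tuple $a$ over $T_s$. It is \emph{null} if it is null on every $T_s$.

Let $\sigma$ be a shape of arity $m$ over $T_s$, and let $\varphi$ be a table on $Y=Y(\sigma)$. An $m$-ary operation $g$ is a \emph{gate over $T_s$ with shape $\sigma$ and table $\varphi$} if:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $g$ is null on $T_{s'}$ for every $s'\ne s$;
\item $g(a)$ is dead for every admissible $a$ over $T_s$ that fits no translate of $\sigma$;
\item $g(a)=P_1\cup\{v\in V:\varphi_v(a_Y(v))=1\}$ for every $a$ that fits $\sigma$.
\end{enumerate}
\end{definition}

If $a$ fits $\gamma\sigma$, then $\gamma^{-1}a$ fits $\sigma$. Hence \eqref{eq:equivariance} and (G3) give
\begin{equation}\label{eq:translate}
 g(a)=P_\gamma\cup\{v\in V:\varphi_{\gamma^{-1}v}(a_Y(v))=1\}.
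\end{equation}
Thus, on admissible tuples, a gate returns only states and dead vectors. Together with (G2), the formula also shows that, for admissible $a$ over $T_s$,
\begin{equation}\label{eq:type}
 g(a)\text{ has type }\gamma\quad\Longleftrightarrow\quad a\text{ fits }\gamma\sigma.
\end{equation}

To construct gates, we express these conditions in terms of rows. For a shape $\sigma$ of arity $m$ over $T$ and for $t\in T$, let $Z_t(\sigma)$ consist of the tuples $z\in A^m$ such that
\[
 \begin{aligned}
 z_i&=x(t)&&\text{if }\sigma(i)=x\in X,\\
 z_i&=P_\delta(t)&&\text{if }\sigma(i)=\delta\in\Gamma\text{ and }t\notin V,\\
 z_i&\in\{0,1\}&&\text{if }\sigma(i)\in\Gamma\text{ and }t\in V.
 \end{aligned}
\]
The coordinates outside $\dom\sigma$ are unrestricted. Put $Z(\sigma)=\bigcup_{t\in T}Z_t(\sigma)$.

\begin{lemma}[Rows]\label{lem:rows}
Let $\sigma$ be a shape over $T=T_s$.
\begin{enumerate}[label=\textup{(\roman*)}]
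\item The sets $Z_t(\sigma)$ are pairwise disjoint, and $Z_t(\sigma)$ is the set of rows $a(t)$ of the tuples $a$ that fit $\sigma$.
\item An admissible tuple $a$ over $T_{s'}$ has all its rows in $Z(\sigma)$ if and only if $s'=s$ and $a$ fits a translate of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Disjointness holds because every singleton is a key and so lies in the image of $\sigma$. If $a$ fits $\sigma$, then $a(t)\in Z_t(\sigma)$ by definition. Conversely, let $z\in Z_t(\sigma)$. If $\sigma(i)$ is a key, let $a_i$ be that key. If $\sigma(i)=\delta\in\Gamma$, one of the states $P_\delta$ and $P_\delta\cup V$ has value $z_i$ at $t$, and we take it as $a_i$. If $i\notin\dom\sigma$, let $a_i$ be the dead vector with value $z_i$ at $t$ and value $2$ elsewhere. Then $a$ fits $\sigma$ and $a(t)=z$.

(ii) A tuple $a$ fitting $\gamma\sigma$ has the same set of rows as $\gamma^{-1}a$, which fits $\sigma$. This proves one implication. For the other, define $p:T_{s'}\to T$ by $a(t')\in Z_{p(t')}(\sigma)$. If $\sigma(i)$ is a key $x$, then $a_i=p^{-1}(x)$. This vector is admissible and not dead, so it is a key or a state. Every key of $T$ occurs in this way, so Lemma~\ref{lem:rigid} makes $p$ bijective. The cardinalities of the sites being different, $s'=s$. The same lemma now gives $p=\gamma^{-1}$ for some $\gamma\in\Gamma$.

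It follows that $a_i=\gamma x$ whenever $\sigma(i)=x\in X$. If $\sigma(i)=\delta\in\Gamma$, then $a_i$ has values in $\{0,1\}$ and agrees outside $V$ with $\gamma P_\delta=P_{\gamma\delta}$. It is therefore a state of type $\gamma\delta$. Hence $a$ fits $\gamma\sigma$.
\end{proof}

By part (i), condition (G3) is equivalent to the following prescription on $Z(\sigma)$:
\begin{equation}\label{eq:rows}
 g(z)=
 \begin{cases}
 P_1(t),&z\in Z_t(\sigma),\ t\notin V,\\
 \varphi_t(z_Y),&z\in Z_t(\sigma),\ t\in V.
 \end{cases}
\end{equation}

\begin{corollary}[Existence of gates]\label{cor:existence}
For every shape $\sigma$ over $T_s$ and every table $\varphi$ on $Y(\sigma)$, there is a gate over $T_s$ with shape $\sigma$ and table $\varphi$.
\end{corollary}
\begin{proof}
Define $g$ by \eqref{eq:rows} on $Z(\sigma)$, and give it the value $2$ elsewhere. Then (G3) holds, and Lemma~\ref{lem:rows}(ii) gives (G1) and (G2).
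\end{proof}

A general gate need not take the value $2$ everywhere outside $Z(\sigma)$. We use this freedom in Proposition~\ref{prop:membership}.

\subsection{Closure under composition}

Put $L=\prod_{s\in I}\Sub(V_s,\Gamma_s,K_s)$. For $\B=(\B_s)_{s\in I}\in L$, let $\C(\B)$ consist of the projections, the null operations, and, for every $s\in I$, the gates over $T_s$ having a table whose level sets all belong to $\B_s$.

\begin{proposition}\label{prop:clone}
For every $\B\in L$, the set $\C(\B)$ is a clone on $A$.
\end{proposition}
\begin{proof}
Every member of $\C(\B)$ sends admissible tuples to admissible vectors, on every site. Consider $h=g(g_1,\dots,g_k)$ with $g,g_1,\dots,g_k\in\C(\B)$. If $g$ is a projection, then $h$ is one of the $g_j$. If $g$ is null, then so is $h$. Suppose therefore that $g$ is a gate over $T=T_s$, with shape $\sigma$ and with a table $\varphi$ whose level sets lie in $\B_s$. Then $h$ is null on all other sites. For an admissible tuple $a$ over $T$, write $b=(g_1(a),\dots,g_k(a))$, so that $h(a)=g(b)$.

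\emph{The shape.}
If some $g_j$ with $j\in\dom\sigma$ is null on $T$, then $b$ never fits a translate of $\sigma$, and $h$ is null. The same holds if $\sigma(j)$ is a key and $g_j$ is not a projection, since $b_j$ is then never a key. We may thus assume that each $j\in\dom\sigma$ falls under one of two cases, in which we define a partial map $\tau_j$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g_j$ is the projection onto a coordinate $i$. Let $\tau_j$ have domain $\{i\}$ and value $\sigma(j)$.
\item $\sigma(j)=\delta_j\in\Gamma$, and $g_j$ is a gate over $T$ with shape $\sigma_j$ and with a table $\varphi^j$ whose level sets lie in $\B_s$. Let $\tau_j=\delta_j\sigma_j$.
\end{enumerate}
In both cases, $b_j$ has type $\gamma\sigma(j)$ exactly when $a$ fits $\gamma\tau_j$; in case (b) this is \eqref{eq:type}. Consequently,
\begin{equation}\label{eq:fit}
 b\text{ fits }\gamma\sigma\quad\Longleftrightarrow\quad
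 a\text{ fits }\gamma\tau_j\text{ for every }j\in\dom\sigma.
\end{equation}
If two of the $\tau_j$ disagree at a common index, then so do their translates by any $\gamma$, and $h$ is null. Otherwise their union $\tau$ is a partial map. Its image contains every key, by case (a), so it is a shape. By \eqref{eq:fit}, $h$ satisfies (G2) for $\tau$.

\emph{The table.}
For $u\in\{0,1\}^{Y(\tau)}$, $j\in Y(\sigma)$ and $v\in V$, put
\[
 \beta_{j,v}(u)=
 \begin{cases}
 u_i&\text{in case (a)},\\
 \varphi^j_{\delta_j^{-1}v}(u_{Y(\sigma_j)})&\text{in case (b)},
 \end{cases}
 \qquad
 \psi_v(u)=\varphi_v\bigl((\beta_{j,v}(u))_{j\in Y(\sigma)}\bigr).
\]
These expressions make sense because $i\in Y(\tau)$ in case (a) and $Y(\sigma_j)\subseteq Y(\tau)$ in case (b). Each $\psi_v$ belongs to $K_s$, so $\psi$ is a table on $Y(\tau)$. If $a$ fits $\tau$, then $b$ fits $\sigma$, and \eqref{eq:translate} gives $b_j(v)=\beta_{j,v}(a_{Y(\tau)}(v))$. Thus $h$ satisfies (G3) with table $\psi$.

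Finally, fix $u$. The set $\{v:\beta_{j,v}(u)=1\}$ is $\varnothing$ or $V$ in case (a), and is the image of $\varphi^j[u_{Y(\sigma_j)}]$ under $\delta_j$ in case (b). It belongs to $\B_s$, since $\B_s$ is $\Gamma$-invariant. Lemma~\ref{lem:selector}(ii) gives $\psi[u]\in\B_s$. Hence $h\in\C(\B)$.
\end{proof}

Write $\C_0$ and $\C_1$ for the clones associated with the least and the greatest element of $L$. Besides the projections and the null operations, $\C_0$ consists of the gates with a constant table, and $\C_1$ of all gates.

\subsection{Recovering the families from a clone}

List the keys of $T_s$ as a tuple $\x=(x_1,\dots,x_N)$. For a clone $\D$ on $A$, define
\[
 U_s(\D)=\{f(\x):f\in\D\text{ is $N$-ary}\},\qquad
 \B_s(\D)=\{S\subseteq V_s:P_1\cup S\in U_s(\D)\}.
\]
The set $U_s(\D)$ contains the keys and is closed under the operations of $\D$. It is also $\Gamma_s$-invariant, by \eqref{eq:equivariance}, because $\Gamma_s$ permutes the keys.

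\begin{lemma}\label{lem:recover}
Let $s\in I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\D$ is a clone containing $\C_0$, then $\B_s(\D)\in\Sub(V_s,\Gamma_s,K_s)$, and $U_s(\D)$ contains $P_\delta$ and $P_\delta\cup V_s$ for every $\delta\in\Gamma_s$.
\item For every $\B\in L$, one has $\B_s(\C(\B))=\B_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\beta\in K$ have arity $k\ge0$, and let $\delta_1,\dots,\delta_k\in\Gamma$. By Corollary~\ref{cor:existence}, $\C_0$ contains a gate with shape $(x_1,\dots,x_N,\delta_1,\dots,\delta_k)$ and constant table $\beta$. Applying this gate shows that
\begin{equation}\label{eq:closure}
 P_{\delta_i}\cup S_i\in U_s(\D)\ \text{ for }1\le i\le k
 \quad\Longrightarrow\quad
 \beta(S_1,\dots,S_k)\in\B_s(\D).
\end{equation}
Taking all $\delta_i=1$, we see that $\B_s(\D)$ is closed under $K$; the case $k=0$ gives $\varnothing,V\in\B_s(\D)$. If $S\in\B_s(\D)$ and $\delta\in\Gamma$, then $P_\delta\cup\delta S\in U_s(\D)$ by invariance. This yields the last assertion of (i). It also yields $\delta S\in\B_s(\D)$, by \eqref{eq:closure} with $\beta$ the identity function.

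(ii) For $S\in\B_s$, take a gate with shape $(x_1,\dots,x_N)$ whose table, on the empty set, has $S$ as its only level set. It belongs to $\C(\B)$ and sends $\x$ to $P_1\cup S$.

Conversely, suppose that $f\in\C(\B)$ and $f(\x)=P_1\cup S$. Then $f$ is neither a projection nor null on $T_s$. It is therefore a gate over $T_s$, with a shape $\sigma$ and a table whose level sets lie in $\B_s$. By \eqref{eq:type}, $\x$ fits $\sigma$, so $Y(\sigma)=\varnothing$. By (G3), $S$ is the only level set of the table.
\end{proof}

\subsection{The membership criterion}

The next result excludes additional clones between $\C_0$ and $\C_1$. It applies to every gate, whatever its values outside $Z(\sigma)$.

\begin{proposition}[Membership criterion]\label{prop:membership}
Let $\D$ be a clone on $A$ containing $\C_0$, and let $g$ be a gate over $T_s$ with shape $\sigma$ and table $\varphi$. Then $g\in\D$ if and only if every level set of $\varphi$ belongs to $\B_s(\D)$.
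\end{proposition}
\begin{proof}
Let $g$ have arity $m$, and put $Y=Y(\sigma)$.

\emph{Necessity.}
Suppose that $g\in\D$, and let $e\in\{0,1\}^Y$. Define a tuple $a$ as follows. If $\sigma(i)$ is a key, let $a_i$ be that key. If $i\in Y$, let $a_i=P_{\sigma(i)}$ when $e_i=0$, and $a_i=P_{\sigma(i)}\cup V$ when $e_i=1$. If $i\notin\dom\sigma$, let $a_i$ be any key. All these vectors lie in $U_s(\D)$, by Lemma~\ref{lem:recover}(i), and $a$ fits $\sigma$. Hence $g(a)=P_1\cup\varphi[e]$ lies in $U_s(\D)$.

\emph{An auxiliary gate.}
For the converse, introduce a new variable $y_e$ for each $e\in\{0,1\}^Y$. Extend $\sigma$ to a shape $\sigma^+$ by giving every new position the type $1\in\Gamma$. Let $\mu\in K$ be the selector of Lemma~\ref{lem:selector}(i). For $z\in A^m$ and a tuple $y=(y_e)_e$ of elements of $A$, define
\[
 g^+(z,y)=
 \begin{cases}
 g(z),&z\notin Z(\sigma),\\
 P_1(t),&(z,y)\in Z_t(\sigma^+),\ t\notin V,\\
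 \mu(z_Y,y),&(z,y)\in Z_t(\sigma^+),\ t\in V,\\
 2,&\text{otherwise}.
 \end{cases}
\]
The cases do not overlap, since $(z,y)\in Z_t(\sigma^+)$ implies $z\in Z_t(\sigma)$. We claim that $g^+$ is a gate with shape $\sigma^+$ and constant table $\mu$. Condition (G3) holds by \eqref{eq:rows}.

To verify (G1) and (G2), let $(a,b)$ be an admissible tuple over some $T_{s'}$ such that $g^+(a,b)$ is not dead. On rows in $Z(\sigma)$, the operation $g$ has values in $\{0,1\}$ by \eqref{eq:rows}. On all other rows it agrees with $g^+$. Hence $g(a)$ is not dead. Since $g$ is a gate, $s'=s$ and $a$ fits a translate of $\sigma$. By Lemma~\ref{lem:rows}(ii), all rows of $a$ lie in $Z(\sigma)$, so the first case in the definition of $g^+$ applies to no row of $(a,b)$. Neither does the last case, because $g^+(a,b)$ is not dead. Thus all rows of $(a,b)$ lie in $Z(\sigma^+)$, and the same lemma shows that $(a,b)$ fits a translate of $\sigma^+$. This proves the claim, and so $g^+\in\C_0\subseteq\D$.

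\emph{Sufficiency.}
Suppose that every $\varphi[e]$ belongs to $\B_s(\D)$. Choose $N$-ary operations $f_e\in\D$ with $f_e(\x)=P_1\cup\varphi[e]$, and indices $i_1,\dots,i_N$ with $\sigma(i_j)=x_j$. We show that
\begin{equation}\label{eq:decomposition}
 g(z)=g^+\bigl(z,(f_e(z_{i_1},\dots,z_{i_N}))_e\bigr)\qquad(z\in A^m).
\end{equation}
For $z\notin Z(\sigma)$, this is the definition of $g^+$. For $z\in Z_t(\sigma)$, we have $(z_{i_1},\dots,z_{i_N})=\x(t)$, so the value substituted for $y_e$ is $(P_1\cup\varphi[e])(t)$. In particular, $(z,y)\in Z_t(\sigma^+)$. If $t\notin V$, both sides of \eqref{eq:decomposition} equal $P_1(t)$. If $t\in V$, the right-hand side is
\[
 \mu\bigl(z_Y,(\varphi_t(e))_e\bigr)=\varphi_t(z_Y)=g(z).
\]
This proves \eqref{eq:decomposition}, and hence $g\in\D$.
\end{proof}

\subsection{The interval theorem}

\begin{theorem}[Interval representation]\label{thm:interval}
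Let $A$ be a set with at least three elements, and let $(V_s,\Gamma_s,K_s)_{s\in I}$ be a nonempty countable family of data in the sense of Definition~\ref{def:datum}. Then there are clones $\C_0\subseteq\C_1$ on $A$ such that
\[
 \{\D\in\Cl(A):\C_0\subseteq\D\subseteq\C_1\}\ \cong\ \prod_{s\in I}\Sub(V_s,\Gamma_s,K_s).
\]
For any prescribed integer $k$, they can be chosen to have the same operations of arity at most $k$.
\end{theorem}
\begin{proof}
Choose sites as above, and let $L$ be the displayed product. By Proposition~\ref{prop:clone}, the assignment $\B\mapsto\C(\B)$ is an order-preserving map from $L$ to the interval $[\C_0,\C_1]$. It reflects order by Lemma~\ref{lem:recover}(ii), since each $\B_s(\D)$ is monotone in $\D$.

Let $\D$ belong to the interval. By Lemma~\ref{lem:recover}(i), the family $\B=(\B_s(\D))_{s\in I}$ lies in $L$. Both $\D$ and $\C(\B)$ contain all projections and all null operations, and their remaining members are gates. By Proposition~\ref{prop:membership}, they contain the same gates. Thus $\D=\C(\B)$, and the assignment is an order isomorphism.

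For the last assertion, choose every site to have more than $k$ points. A gate has at least as many arguments as its site has keys, so every gate then has arity greater than $k$.
\end{proof}

\section{Intervals and sublattices of clone lattices}\label{sec:applications}

We first identify some of the intervals supplied by Theorem~\ref{thm:interval}. We then deduce the embedding theorem and its logical consequences, and discuss the limits of these results.

\subsection{Partition lattices, topologies, and subgroup intervals}

For subgroups $H\le G$, write $[H,G]$ for the lattice of intermediate subgroups. We use Kurzweil's duality theorem \cite{Kurzweil}: for every finite set $V$ and every permutation group $\Gamma$ on $V$, the lattice $\Con(V,\Gamma)^{\op}$ is isomorphic to an interval in the subgroup lattice of a finite group. Explicitly, one may take $[\Delta\rtimes\Gamma,\,S^V\rtimes\Gamma]$, where $S$ is a nonabelian finite simple group and $\Delta\le S^V$ is the diagonal subgroup.

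\begin{corollary}\label{cor:intervals}
Let $A$ be a set with at least three elements. Each of the following lattices, and every countable product of such lattices, is isomorphic to an interval of $\Cl(A)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the lattice of all topologies on a nonempty finite set;
\item the lattice $[H,G]$ for a finite group $G$ and a subgroup $H$, and its dual;
\item the partition lattice of a nonempty finite set, and its dual.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:interval}, it suffices to represent each lattice by a datum. For (i), take $\Gamma$ trivial and $K=K_{\mathrm{mon}}$.

If $\Gamma$ is the permutation group induced by $G$ on the coset space $G/H$, then $[H,G]\cong\Con(G/H,\Gamma)$. Thus both subgroup intervals and partition lattices have the form $\Con(V,\Gamma)$, and their duals are represented by \eqref{eq:con}. By Kurzweil's theorem, $\Con(V,\Gamma)^{\op}$ is a subgroup interval, and so is isomorphic to some $\Con(V',\Gamma')$. Hence $\Con(V,\Gamma)\cong\Sub(V',\Gamma',K_{\mathrm{all}})$ is represented as well.
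\end{proof}

\subsection{Finite lattices and their products}

Pudl\'ak and T\r{u}ma \cite{PT} proved that every finite lattice embeds in the partition lattice of a finite set. For $|A|\ge4$, the existence of a lattice embedding in the next statement is Bulatov's theorem \cite{Bul94}. The new case is $|A|=3$.

\begin{theorem}[Three elements suffice]\label{thm:embedding}
Let $A$ be a set with at least three elements. Every countable product of finite lattices has an embedding into $\Cl(A)$ that preserves all nonempty joins and meets. In particular, every finite lattice is isomorphic to a sublattice of $\Cl(\{0,1,2\})$.
\end{theorem}
\begin{proof}
Let $(L_s)_{s\in I}$ be a countable family of finite lattices, where we may assume $I\ne\varnothing$. Applying the Pudl\'ak--T\r{u}ma theorem to $L_s^{\op}$ and using \eqref{eq:con}, we obtain lattice embeddings
\[
 L_s\longrightarrow\Eq(V_s)^{\op}\cong\Sub(V_s,\{1\},K_{\mathrm{all}})
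\]
with each $V_s$ finite and nonempty. They preserve all nonempty joins and meets because the lattices are finite, and so does their product. By Theorem~\ref{thm:interval}, the product of their codomains is isomorphic to an interval of $\Cl(A)$. An interval is closed under nonempty joins and meets, which completes the proof.
\end{proof}

\subsection{Universal and first-order theories}

The next corollary lowers the threshold for quasi-identities in \cite{Bul94} from four to three. Its proof recalls the standard argument that finite partial sublattices extend to finite lattices.

\begin{corollary}\label{cor:universal}
Let $A$ be a set with at least three elements. A universal sentence in the language $\{\vee,\wedge\}$ holds in $\Cl(A)$ if and only if it holds in every lattice. In particular, $\Cl(A)$ satisfies no nontrivial lattice quasi-identity.
\end{corollary}
\begin{proof}
Suppose that a universal sentence fails in a lattice $M$ under some assignment. Let $E$ be the finite set of values of its subterms, and let $M_0$ be the closure of $E\cup\{\bigwedge E\}$ under binary joins. Then $M_0$ is a finite join-semilattice with a least element, and hence a lattice. Its joins agree with those of $M$. So does its meet of any two elements whose meet in $M$ belongs to $M_0$. All subterms therefore retain their values, and the sentence fails in $M_0$. By Theorem~\ref{thm:embedding}, it fails in $\Cl(A)$. The converse is immediate.
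\end{proof}

Intervals, unlike arbitrary sublattices, are first-order definable from parameters. Burris and Sankappanavar \cite{BS} showed that the first-order theory of finite partition lattices is hereditarily undecidable, meaning that every theory contained in it is undecidable. The interval theorem therefore also gives the following.

\begin{corollary}\label{cor:undecidable}
Let $A$ be a set with at least three elements. The first-order theory of the lattice $\Cl(A)$ is undecidable.
\end{corollary}
\begin{proof}
Let $\Sigma$ be the set of sentences true in every interval of $\Cl(A)$. By Corollary~\ref{cor:intervals}, it is a theory contained in the theory of finite partition lattices, so it is undecidable. Relativizing a sentence to $[x,y]$ and quantifying universally over $x\le y$ reduces $\Sigma$ to the theory of $\Cl(A)$.
\end{proof}

\subsection{The scope of the representation}

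\begin{remark}[Sharpness]\label{rem:sharp}
By Post's classification \cite{Post}, the lattice $\Cl(\{0,1\})$ consists of eight infinite chains and finitely many further clones. Its antichains have bounded size, so it does not contain every finite lattice. Hence the clone lattice of a set contains every finite lattice \emph{if and only if} the set has at least three elements. In Theorem~\ref{thm:embedding}, countable products of finite lattices cannot be replaced by arbitrary countable lattices when $A$ is finite, by the example of height two in \cite{Bul01}.
\end{remark}

We obtain every finite lattice as a sublattice, but we do not claim to obtain every finite lattice as an interval. According to the recent preprint \cite{OpenAI}, some finite lattice is not the congruence lattice of a finite algebra, and such a lattice is not covered by Corollary~\ref{cor:intervals}(ii). Nor does the agreement of the finite sublattices for three and four elements decide whether the infinite sublattices agree.

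\begin{question}\label{q:final}
Is every finite lattice isomorphic to an interval of $\Cl(\{0,1,2\})$? Does $\Cl(\{0,1,2,3\})$ embed in $\Cl(\{0,1,2\})$?
\end{question}

\end{document}
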